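\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\newcommand\sg[1]{{\left<{#1}\right>}}
\newcommand\rank{\operatorname{rank}}
\newcommand\wt{\operatorname{w}}

\begin{document}

\title[The strict Golod--Shafarevich inequality]
{The strict Golod--Shafarevich inequality for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma$ be a finitely generated amenable group with
$d=\dim H_1(\Gamma;\F_p)\geq 3$. We prove that
$\dim H_2(\Gamma;\F_p)>d^2/4$, as is the case for finite groups. The
weak inequality is due to Ershov; we exclude equality. It follows that
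the abelianization of an amenable group with a balanced presentation
is generated by three elements. This bound is sharp, and it answers a
question which Hillman asked for virtually solvable groups. We also
answer his question on the Hirsch lengths of solvable groups with
balanced presentations.
\end{abstract}

\maketitle

\section{Introduction}

A group with few relations cannot be small. The best known form of
this principle was found in 1964 by Golod and Shafarevich \cite{GS},
in their solution of the class field tower problem. As sharpened by
Gasch\"utz and Vinberg \cite{Vi}, it says that a nontrivial finite
$p$-group satisfies
\begin{equation}\label{GSineq}
\beta_2(\Gamma;\F_p)>\tfrac14\,\beta_1(\Gamma;\F_p)^2,
\end{equation}
where $\beta_i(\Gamma;k)=\dim_k H_i(\Gamma;k)$. Inequalities of this
type were later proved for $p$-adic analytic groups by Lubotzky
\cite{Lu}, for solvable groups by Wilson \cite{Wi}, and, with rational
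coefficients, for nilpotent groups by Freedman, Hain and Teichner
\cite{FHT}. Ershov \cite{Er} proved that Golod--Shafarevich groups are
not amenable. For amenable groups with $\beta_1(\Gamma;\F_p)\geq 2$,
his theorem gives \eqref{GSineq} with $\geq$ in place of $>$.

The difference between the two signs matters for groups with a
\emph{balanced} presentation, that is, a finite presentation with as
many relations as generators. For these groups $\beta_2\leq\beta_1$
over every field. The strict inequality gives $\beta_1\leq 3$, which
is attained by $\Z^3$, whereas the weak one allows $\beta_1=4$.

Hillman \cite{Hi} recently studied virtually solvable groups with
balanced presentations, and raised the following two questions.
\begin{enumerate}
\item[$(Q_1)$] By Wilson's theorem, the abelianization of such a group
is generated by $4$ elements. Can this bound be improved?
(\cite[\S1]{Hi})
\item[$(Q_2)$] Are there solvable groups with balanced presentations,
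rational first Betti number $2$ or $3$, and Hirsch length greater than
$5$? (\cite[\S2]{Hi})
\end{enumerate}
We read $(Q_2)$ as a question about finite Hirsch length, since an
example of infinite Hirsch length, due to Baumslag, is recalled in the
same section of \cite{Hi}.

Our main result is that \eqref{GSineq} holds for every finitely
generated amenable group with $\beta_1(\Gamma;\F_p)\geq3$
(Theorem~\ref{main}). The groups $\Z$ and $\Z^2$ show that the
condition on $\beta_1$ is needed. Thus the correct bound in $(Q_1)$ is
$3$, and it holds for all amenable groups (Corollary~\ref{three}). As
an application, if both complementary regions of a $3$-manifold
$M\subset S^4$ have amenable fundamental groups, then $H_1(M;\Z)$ is
generated by six elements (Corollary~\ref{embed}). The answer to
$(Q_2)$ is positive for Betti number $2$ and negative for Betti number
$3$ (Theorem~\ref{hirsch}).

\section{Overview of the proof and of earlier results}

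Fix a prime $p$. Subgroups of pro-$p$ groups are understood to be
closed, and generation is topological. For a finitely presented
pro-$p$ group $P$ we put
$$d(P)=\dim H^1(P;\F_p),\qquad r(P)=\dim H^2(P;\F_p),$$
and $e(P)=1-d(P)+r(P)$.

We use the following standard facts (see \cite[Ch.~III, \S9]{NSW}).
Let $P=F/N$, where $F$ is a free pro-$p$ group of finite rank. A finite
subset of $N$ generates $N$ as a normal subgroup of $F$ if and only if
it spans $N/N^p[N,F]$. By the five-term exact sequence,
\begin{equation}\label{hopf}
\dim N/N^p[N,F]=\rank F-1+e(P).
\end{equation}
An open subgroup $V\leq F$ is free, and
$\rank V-1=[F:V](\rank F-1)$.

These facts give $e(U)\leq[P:U]\,e(P)$ for every open subgroup
$U\leq P$. The inequality is strict exactly when the
Reidemeister--Schreier presentation of $U$, obtained from a minimal
presentation of $P$, has a redundant relation.

Now let $P$ be the pro-$p$ completion of an amenable group, and suppose
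that equality holds in \eqref{GSineq}. Then the polynomial
$1-dt+\frac14d^2t^2$ vanishes at $t=2/d$ without becoming negative, so
Ershov's theorem does not apply to it. In Section~\ref{sec:open} we see
that every open subgroup inherits a polynomial vanishing at the same
point. Deleting a single relation, of however high a degree, makes the
value negative. In Section~\ref{sec:amen} we use a F\o lner set to find
an open subgroup in which a relation can be deleted. Ershov's theorem
then applies to this subgroup.

We remark on the origin of the tools. The weighted
Reidemeister--Schreier process is due to Ershov \cite{Er}. We include a
proof, because we need to count the relations as well as to weigh them.
The multiplicativity of $e$ is a classical criterion for cohomological
dimension at most $2$ (see \cite[Ch.~III, \S3]{NSW}). Solving
underdetermined linear equations by counting in a F\o lner set is an
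idea of Tamari \cite{Ta}, and our use of it is in the spirit of the
vanishing of Euler characteristics of amenable groups \cite{CG}.

The closest earlier result on $(Q_1)$ is in \cite[\S1]{Hi}. It is shown
there, by commutative algebra, that a virtually solvable group of
finite Hirsch length with $\beta_2\leq\beta_1$ over $\Q$ has
$\beta_1\leq 3$ over $\Q$.

\section{The presentation of an open subgroup}\label{sec:open}

\subsection{Weighted presentations}

Let $F$ be the free pro-$p$ group on a finite set $X$, and assign a
positive integer $\wt(x)$ to each $x\in X$. The completed group algebra
$\F_p[[F]]$ is the algebra of power series in the noncommuting
variables $u_x=x-1$. We give $u_x$ the degree $\wt(x)$. For $g\in F$,
the \emph{initial form} of $g$ is the nonzero homogeneous component of
$g-1$ of least degree, and $\deg_X g$ is its degree. We put
$\deg_X1=\infty$.

With $[g,h]=g^{-1}h^{-1}gh$ and $g^h=h^{-1}gh$, we have
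\begin{equation}\label{comm}
[g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr),
\end{equation}
so $\deg_X[g,h]\geq\deg_Xg+\deg_Xh$. Also
$\deg_X(gh^{\pm1})\geq\min(\deg_Xg,\deg_Xh)$.

\begin{defn}
A \emph{weighted presentation} of a pro-$p$ group is a finite
presentation $\sg{X\mid R}$, together with positive integers $\wt(x)$
for $x\in X$ and $\wt(\rho)$ for $\rho\in R$, such that
$\deg_X\rho\geq\wt(\rho)$. Here $R$ is a family, which may have
repeated or trivial members. The \emph{polynomial} of the presentation
is
$$f(t)=1-\sum_{x\in X}t^{\wt(x)}+\sum_{\rho\in R}t^{\wt(\rho)}.$$
The presentation is \emph{negative} if $f(\tau)<0$ for some
$0<\tau<1$.
\end{defn}

Replacing $\wt(\rho)$ by $\deg_X\rho$ can only lower $f(\tau)$. A group
with a negative presentation is therefore a generalized
Golod--Shafarevich group in the sense of \cite{Er}, and the main
theorem of that paper applies to it (see also the survey \cite{Er2}).

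\begin{thm}[Ershov]\label{ershov}
Let $\Gamma$ be a finitely generated group whose pro-$p$ completion has
a negative weighted presentation. Then $\Gamma$ has an infinite
quotient with Kazhdan's property $(T)$. In particular, $\Gamma$ is not
amenable.
\end{thm}

\subsection{Subgroups of index $p$}

\begin{lem}\label{indexp}
Let $P$ have a weighted presentation with polynomial $f$, and let $U$
be an open subgroup of index $p$. Then $U$ has a weighted presentation
with polynomial
$$f(t)\,\bigl(1+t^k+\dots+t^{(p-1)k}\bigr)$$
for some $k\geq1$.
\end{lem}

\begin{proof}
Write $P=\sg{X\mid R}=F/N$. The preimage $V$ of $U$ in $F$ is the
kernel of an epimorphism $\alpha\colon F\to\Z/p$. Among the generators
with nonzero image choose one, $x$, of largest weight, and put
$k=\wt(x)$.

We first arrange that $\alpha$ vanishes on the other generators. If
$y\neq x$ and $\alpha(y)=j\alpha(x)\neq0$, replace $y$ by $y'=yx^{-j}$
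and put $\wt(y')=\wt(y)$. Since $\wt(y)\leq\wt(x)$, neither of the
substitutions $y'=yx^{-j}$ and $y=y'x^j$ lowers the degree of a power
series. Hence the new basis defines the same degree function on $F$,
and the polynomial is unchanged.

For $g\in V$ put $g_0=g$ and $g_{i+1}=[g_i,x]$. As $g_i^x=g_ig_{i+1}$,
we have
\begin{equation}\label{conj}
g^{x^i}\in\sg{g_0,\dots,g_i}.
\end{equation}
Let
\begin{align*}
Y&=\{x^p\}\cup\{y_i: y\in X\setminus\{x\},\ 0\leq i<p\},\\
S&=(\rho_i:\rho\in R,\ 0\leq i<p),
\end{align*}
with weights $\wt(x^p)=pk$, $\wt(y_i)=\wt(y)+ik$ and
$\wt(\rho_i)=\wt(\rho)+ik$.

The Schreier generators of $V$ are $x^p$ and the $y^{x^i}$, with
$y\neq x$ and $0\leq i<p$. By \eqref{conj}, the set $Y$ generates $V$.
It is indexed by $1+p(|X|-1)=\rank V$ symbols, so it is a basis. In the
same way, the elements $\rho^{x^i}$ generate $N$ as a normal subgroup
of $V$, and so does $S$. Thus $U=\sg{Y\mid S}$.

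By \eqref{comm}, $\deg_X\rho_i\geq\wt(\rho_i)$. To see that we have a
weighted presentation, it is enough to show that $\deg_Y=\deg_X$ on
$V$. The initial form of $x^p$ is $u_x^p$. By \eqref{comm} and
induction, the initial form of $y_i$ is
$$\sum_{j=0}^i(-1)^j\binom ij u_x^j\,u_y\,u_x^{i-j}.$$
So each element of $Y$ has an initial form of degree equal to its
weight. Order the monomials by length, and then lexicographically with
$u_x$ as the smallest letter. The largest monomials of these forms are
$u_x^p$ and $u_yu_x^i$, where $0\leq i<p$. A product of such monomials
determines its factors: divide the length of each maximal run of $u_x$
by $p$, with remainder. Hence different words in the initial forms have
different largest monomials, and they are linearly independent.

Now let $1\neq g\in V$, and expand $g-1$ as a power series in the
elements $z-1$, $z\in Y$. Substitute for each $z-1$ its expansion in
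the variables $u_y$, $y\in X$. There are no terms of degree less than
$\deg_Yg$, and by the linear independence the component of that degree
is nonzero. So $\deg_Xg=\deg_Yg$.

It remains to compute the polynomial. Put
$\sigma=1+t^k+\dots+t^{(p-1)k}$. Since $1-t^{pk}=(1-t^k)\sigma$, it
equals
$$1-t^{pk}-\sigma\sum_{y\neq x}t^{\wt(y)}
+\sigma\sum_{\rho\in R}t^{\wt(\rho)}=\sigma f(t).\qedhere$$
\end{proof}

\subsection{Deleting a relation}

\begin{prop}\label{delete}
Let $P$ have a weighted presentation whose polynomial satisfies
$f(\tau)\leq0$ for some $0<\tau<1$, and let $U$ be an open subgroup of
$P$. Then either $U$ has a negative weighted presentation, or
$$e(U)=[P:U]\,f(1).$$
\end{prop}

\begin{proof}
There is a chain of subgroups from $P$ to $U$, each of index $p$ in the
previous one. By Lemma~\ref{indexp}, $U$ has a weighted presentation
$\sg{Y\mid S}=V/N$ with polynomial $fh$, where $h$ has nonnegative
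coefficients and $h(1)=[P:U]$. Setting $t=1$, we get
$$|S|=|Y|-1+[P:U]\,f(1).$$
The family $S$ spans $N/N^p[N,V]$, which has dimension $|Y|-1+e(U)$ by
\eqref{hopf}. If $e(U)\neq[P:U]f(1)$, then $S$ is not a basis of this
space, and it still spans after some member $s$ is deleted. We obtain a
weighted presentation of $U$ whose polynomial has the value
$$f(\tau)h(\tau)-\tau^{\wt(s)}<0$$
at $\tau$.
\end{proof}

\section{The completion of an amenable group}\label{sec:amen}

\subsection{Finding a redundant relation}

\begin{prop}\label{folner}
Let $\Gamma$ be a finitely generated amenable group. Suppose that its
pro-$p$ completion $P$ is nontrivial and finitely presented, and that
$e(P)>0$. Then $P$ has an open normal subgroup $U$ with
$$e(U)<[P:U]\,e(P).$$
\end{prop}

\begin{proof}
If $P$ is finite, take $U=1$, for which $e(U)=1$. So we assume that $P$
is infinite. The image $G$ of $\Gamma$ in $P$ is then an infinite
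amenable group.

Let $\Phi$ be an abstract free group on $x_1,\dots,x_n$ which maps onto
$\Gamma$, and let $F$ be its pro-$p$ completion. Write $P=F/N$ and
$G=\Phi/L$. The group $L=\Phi\cap N$ contains the kernel of
$\Phi\to\Gamma$, so it is dense in $N$. We can therefore choose words
$\rho_1,\dots,\rho_m\in L$ which form a basis of $N/N^p[N,F]$. They
generate $N$ as a normal subgroup of $F$, and by \eqref{hopf}
\begin{equation}\label{mn}
m=n-1+e(P)\geq n.
\end{equation}

Consider the Cayley graph of $G$, with an edge from $g$ to $gx_i$ for
every $g\in G$ and every $i$. Its fundamental group is $L$, so its
space of cycles over $\F_p$ is $L/L^p[L,L]$. Choose a lift
$\tilde g\in\Phi$ of each $g\in G$. The closed path which starts at $g$
and reads $\rho_j$ represents the class of
$\tilde g\rho_j\tilde g^{-1}$.

Let $B\subset G$ be the finite set of images of the initial subwords of
$\rho_1,\dots,\rho_m$. Since $G$ is amenable, there is a finite
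nonempty set $A\subset G$ with
\begin{equation}\label{fol}
(n-1)\,|AB|<n\,|A|.
\end{equation}
Let $C$ be the subgraph formed by the $n|AB|$ edges whose initial
vertex is in $AB$, together with their endpoints. It contains the
$m|A|$ closed paths which start in $A$ and read one of the $\rho_j$.

Every component of $C$ has a vertex outside $AB$. Indeed, the vertices
of a component lying in $AB$ would form a finite nonempty set closed
under right multiplication by each $x_i$. Such a set is also closed
under the $x_i^{-1}$, which is impossible as $G$ is infinite. Hence the
number of vertices of $C$ exceeds the number of components by at least
$|AB|$, and the cycle space of $C$ has dimension at most $(n-1)|AB|$.
By \eqref{mn} and \eqref{fol}, this is less than $m|A|$. So there are
integers $c_{g,j}$, not all divisible by $p$, such that
\begin{equation}\label{dep}
\prod_{g\in A}\ \prod_{j=1}^m
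\bigl(\tilde g\rho_j\tilde g^{-1}\bigr)^{c_{g,j}}\in L^p[L,L].
\end{equation}

Choose an open normal subgroup $U$ of $P$ such that $A$ injects into
$P/U$, and let $V$ be its preimage in $F$. Extend
$\{\tilde g:g\in A\}$ to a transversal $T$ of $V$ in $F$. The
$m[P:U]$ elements $z\rho_jz^{-1}$, $z\in T$, generate $N$ as a normal
subgroup of $V$, so they span $N/N^p[N,V]$. They are linearly dependent
by \eqref{dep}, because $L^p[L,L]\subseteq N^p[N,V]$. Applying
\eqref{hopf} to $U=V/N$, we find
$$(n-1)[P:U]+e(U)=\dim N/N^p[N,V]<m\,[P:U].$$
By \eqref{mn}, this is the required inequality.
\end{proof}

\subsection{The inequality}

We first allow relations of arbitrary degrees.

\begin{thm}\label{general}
Let $\Gamma$ be a finitely generated group with pro-$p$ completion $P$.
Suppose that $P$ has a weighted presentation with $d=d(P)$ generators
of weight $1$ and with relations of weights $k_1,\dots,k_r$. If
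$$1-d\tau+\tau^{k_1}+\dots+\tau^{k_r}\leq0$$
for some $0<\tau<1$, then $\Gamma$ is not amenable.
\end{thm}

\begin{proof}
Suppose that $\Gamma$ is amenable. If $U$ is an open normal subgroup of
$P$, its preimage in $\Gamma$ is a normal subgroup of $p$-power index.
This preimage is finitely generated and amenable, and its pro-$p$
completion is $U$. By Theorem~\ref{ershov}, no such $U$ has a negative
weighted presentation.

In particular, the polynomial $f$ of the given presentation is
nonnegative on $[0,1]$, and $f(\tau)=0$. It is also convex on $[0,1]$.
If $f(1)$ were $0$, then $f$ would vanish on all of $[\tau,1]$, which
is impossible since $f(0)=1$. So $f(1)>0$.

By Proposition~\ref{delete}, $e(U)=[P:U]f(1)$ for every open normal
subgroup $U$. Taking $U=P$ gives $e(P)=f(1)>0$, and hence
$e(U)=[P:U]\,e(P)$ for all such $U$. Finally, $P\neq1$, because
$f(\tau)=0$ forces $d>0$. This contradicts Proposition~\ref{folner}.
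\end{proof}

\begin{thm}\label{main}
Let $\Gamma$ be a finitely generated amenable group and let $p$ be a
prime. If $\beta_1(\Gamma;\F_p)\geq3$, then
$$\beta_2(\Gamma;\F_p)>\tfrac14\,\beta_1(\Gamma;\F_p)^2.$$
\end{thm}

\begin{proof}
Let $P$ be the pro-$p$ completion of $\Gamma$, so that
$d=d(P)=\beta_1(\Gamma;\F_p)$, and suppose that
$\beta_2(\Gamma;\F_p)\leq d^2/4$. Write $\Gamma=\Phi/K$ with $\Phi$
free of rank $n$, and correspondingly $P=F/N$. By the five-term
sequence, $K/K^p[K,\Phi]$ has finite dimension
$n-d+\beta_2(\Gamma;\F_p)$. As $K$ is dense in $N$, this space maps
onto $N/N^p[N,F]$. Hence $P$ is finitely presented, and by \eqref{hopf}
$$r=r(P)\leq\beta_2(\Gamma;\F_p)\leq d^2/4.$$

Take a presentation of $P$ with $d$ generators and $r$ relations. The
relations lie in the Frattini subgroup of the free group. We may
therefore give weight $1$ to the generators and weight $2$ to the
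relations. The number $\tau=2/d$ lies in $(0,1)$, and
$$1-d\tau+r\tau^2=-1+4r/d^2\leq0.$$
This contradicts Theorem~\ref{general}.
\end{proof}

\begin{cor}
If $\Gamma$ is finitely presented and amenable, and
$\beta_1(\Gamma;\Q)\geq3$, then
$\beta_2(\Gamma;\Q)>\frac14\beta_1(\Gamma;\Q)^2$.
\end{cor}

\begin{proof}
The groups $H_1(\Gamma;\Z)$ and $H_2(\Gamma;\Z)$ are finitely
generated. Apply the theorem with a prime $p$ for which neither has
$p$-torsion.
\end{proof}

\begin{rem}
When $\beta_2=\frac14\beta_1^2$ and $\beta_1\geq3$, the conclusion is
only that the group is not amenable. We do not prove that it has an
infinite Kazhdan quotient, or a nonabelian free subgroup.
\end{rem}

\section{Groups with balanced presentations}

\subsection{The abelianization}

The following answers $(Q_1)$.

\begin{cor}\label{three}
Let $\Gamma$ be a finitely generated amenable group such that
$\beta_2(\Gamma;\F_p)\leq\beta_1(\Gamma;\F_p)$ for all primes $p$. Then
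$\Gamma/[\Gamma,\Gamma]$ is generated by three elements. In particular,
this holds for every amenable group with a balanced presentation.
\end{cor}

\begin{proof}
If $d=\beta_1(\Gamma;\F_p)\geq3$, then $d>d^2/4$ by
Theorem~\ref{main}, so $d=3$. The least number of generators of the
abelianization is the maximum of $\beta_1(\Gamma;\F_p)$ over all $p$.

The $2$-complex of a balanced presentation has Euler characteristic
$1$, so its first and second Betti numbers agree. Its second homology
maps onto that of the group, which gives $\beta_2\leq\beta_1$.
\end{proof}

The next statement is obtained in \cite[\S4]{Hi} for rational
coefficients and virtually solvable groups of finite Hirsch length. It
is noted there that the value $6$ occurs with abelian groups.

\begin{cor}\label{embed}
Let $M$ be a closed connected $3$-manifold with a locally flat
embedding in $S^4$. If both complementary regions have amenable
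fundamental groups, then
$$\beta_1(M;\F_p)\in\{0,1,2,3,4,6\}$$
for every prime $p$. In particular, $H_1(M;\Z)$ is generated by six
elements.
\end{cor}

\begin{proof}
Let $X$ and $Y$ be the closures of the regions, named so that
$a=\beta_1(X;\F_p)\geq b=\beta_1(Y;\F_p)$. The Mayer--Vietoris sequence
gives $\beta_1(M;\F_p)=a+b$. By Alexander duality,
$$\beta_2(\pi_1(X);\F_p)\leq\beta_2(X;\F_p)=b.$$
If $a\leq2$, then $a+b\leq4$. If $a\geq3$, then $a\geq b>a^2/4$ by
Theorem~\ref{main}, so $a=b=3$.
\end{proof}

\subsection{Betti number two}

From here on $\beta_1$ denotes the rational Betti number. The induction
in the next proof is Baumslag's \cite{Ba}, and it is also used in
\cite[\S2]{Hi}. There the first commutation is one of the defining
relations, while here it follows from the action of $s$.

\begin{prop}\label{two}
For $k\geq2$, the group
$$G=\sg{a,s,t\mid [s,t]=1,\ a^s=a^{-1},\ a^{t^k}=aa^t}$$
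is a semidirect product $\Z^k\rtimes\Z^2$, and its abelianization is
$\Z^2$.
\end{prop}

\begin{proof}
Put $a_i=a^{t^i}$, so that $a_{i+k}=a_ia_{i+1}$. As $s$ commutes with
$t$, it inverts every $a_i$. Conjugating the last relation by $s$ gives
$(a_ia_{i+1})^{-1}=a_i^{-1}a_{i+1}^{-1}$, so $a_i$ commutes with
$a_{i+1}$.

Suppose that $a_i$ and $a_j$ commute whenever $|i-j|\leq l$, where
$l\geq1$. Then both $a_k$ and $a_1$ commute with
$a_{k+l}=a_la_{l+1}$, and so does $a_0=a_ka_1^{-1}$. Since $a_0$
commutes with $a_l$, it commutes with $a_{l+1}$. Conjugating by powers
of $t$ completes the induction, so all the $a_i$ commute.

The $a_i$ generate the normal closure of $a$, which is therefore a
quotient of $\Z[t^{\pm1}]/(t^k-t-1)\cong\Z^k$. The semidirect product
of this module with $\sg{s,t}\cong\Z^2$, where $s$ acts by $-1$,
satisfies the three relations, so it is isomorphic to $G$. Finally, the
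last relation kills $a$ in the abelianization.
\end{proof}

\subsection{Betti number three}

We use two known theorems. The first is the determinantal bound of
Macaulay and Eagon--Northcott \cite{EN}: in a commutative Noetherian
ring, a prime which is minimal over the ideal of $n\times n$ minors of
an $n\times(n+1)$ matrix has height at most $2$.

The second is due to Bieri and Strebel \cite{BS}. Let $G$ be a finitely
presented group with no nonabelian free subgroup, and let $K$ be a
normal subgroup such that $Q=G/K$ is abelian. Then, for every nonzero
homomorphism $\chi\colon Q\to\Z$, the module $K/[K,K]$ is finitely
generated over the integral monoid ring of $\{\chi\geq0\}$ or over that
of $\{\chi\leq0\}$.

\begin{lem}\label{polytope}
Let $E\subset\Z^3$ be a finite set with at least two points. There is
an epimorphism $\chi\colon\Z^3\to\Z$ whose maximum and minimum on $E$
are each attained at least twice.
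\end{lem}

\begin{proof}
If $E$ lies in a plane, take $\chi$ constant on $E$. Otherwise the
convex hull $\Delta$ of $E$ is a $3$-dimensional polytope. In the
sphere of real linear forms of norm $1$, let $T$ be the set of forms
whose maximum on $\Delta$ is attained on a face of positive dimension.
This set is connected, being the radial projection of the edge graph of
a polar polytope. It contains the outer normals of all the facets, so
it lies in no open hemisphere.

The complement of $T$ is a disjoint union of open sets $C_v$, where
$C_v$ consists of the forms maximized only at the vertex $v$. Each
$C_v$ lies in an open hemisphere. Hence the connected set $-T$ is not
contained in the complement of $T$. Both $T$ and $-T$ are cut out by
finite unions of rational polyhedral cones, so $T\cap(-T)$ contains a
rational direction. Take $\chi$ primitive in this direction.
\end{proof}

\begin{prop}\label{rankthree}
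Let $G$ be a group with a balanced presentation and with no nonabelian
free subgroup. Let $K$ be the kernel of an epimorphism $G\to\Z^3$. Then
$A=K/[K,K]$ is either trivial or of infinite torsion-free rank.
\end{prop}

\begin{proof}
Suppose that the presentation has $n$ generators. After Nielsen
transformations, the first three map to a basis $x_1,x_2,x_3$ of $\Z^3$
and the others map to the identity. Put $\Lambda=\Z[\Z^3]$. The cover
of the presentation complex which corresponds to $K$ has the chain
complex
$$\Lambda^n\xrightarrow{\ \partial_2\ }\Lambda^n
\xrightarrow{\ \partial_1\ }\Lambda,$$
where $\partial_1=(x_1-1,x_2-1,x_3-1,0,\dots,0)$, and its first
homology is $A$. By the exactness of the Koszul complex,
$\ker\partial_1$ has a presentation with $3+(n-3)$ generators and one
relation. So the $\Lambda$-module $A$ has a presentation with $n$
generators and $n+1$ relations.

Suppose that $A\neq0$, and let $\mathfrak p$ be a minimal prime of its
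support. The support is defined by the maximal minors of the relation
matrix, so $\mathfrak p$ has height at most $2$. Being minimal,
$\mathfrak p$ is an associated prime, and $\Lambda/\mathfrak p$ embeds
in $A$.

If $\mathfrak p\cap\Z=0$, then $\mathfrak p$ generates a prime of
height at most $2$ in $\Q[\Z^3]$, which is not maximal. The domain
$\Q\otimes\Lambda/\mathfrak p$ is then not a field, so it has infinite
dimension over $\Q$. Thus $A$ has infinite torsion-free rank.

It remains to exclude the case where $\mathfrak p$ contains a prime
number $q$. Its image in $\F_q[\Z^3]$ then has height at most $1$, so
it is generated by one element $g$, which is not a unit. If $g\neq0$,
apply Lemma~\ref{polytope} to the support of $g$ to choose $\chi$. If
$g=0$, let $\chi$ be any epimorphism to $\Z$.

By the theorem of Bieri and Strebel, after replacing $\chi$ by $-\chi$
if necessary, $A$ is finitely generated over $\Lambda_0[t]$, where
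$\Lambda_0=\Z[\ker\chi]$ and $\chi(t)=1$. This ring is Noetherian, so
$\Lambda/\mathfrak p$ is finitely generated over it as well. Hence
$t^{-1}$ is integral over $\Lambda_0[t]$ modulo $\mathfrak p$, and
$\mathfrak p$ contains an element $1+tb$ with $b\in\Lambda_0[t]$.
Modulo $q$, this element is a multiple of $g$. So $g\neq0$, and the
coefficient of the lowest power of $t$ in $g$ is a unit of
$\F_q[\ker\chi]$, that is, a single term. This contradicts the choice
of $\chi$.
\end{proof}

\begin{thm}\label{hirsch}
For every $h\geq2$ there is a polycyclic group of Hirsch length $h$
with a balanced presentation and $\beta_1=2$. The only solvable group
of finite Hirsch length with a balanced presentation and $\beta_1=3$ is
$\Z^3$.
\end{thm}

\begin{proof}
For $h=2$ take $\Z^2$, and for $h=3$ take the Heisenberg group
$$\sg{x,y\mid[x,[x,y]]=[y,[x,y]]=1}.$$
For $h\geq4$ use Proposition~\ref{two} with $k=h-2$.

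Now let $G$ be solvable of finite Hirsch length, with a balanced
presentation and $\beta_1=3$. Let $K$ be the kernel of an epimorphism
$G\to\Z^3$. The group $K/[K,K]$ has finite torsion-free rank, so it is
trivial by Proposition~\ref{rankthree}. Since $K$ is solvable, $K=1$.
\end{proof}

\end{document}
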